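\documentclass[10pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\R{\mathbb{R}}
\def\SOL{{\mathsf{Sol}}}
\def\SL{{\mathsf{SL}}}
\def\one{\mathbf{1}}

\begin{document}
\title{On closed geodesics and causal completeness in Lorentz manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every compact Lorentz manifold has a closed spacelike geodesic or a complete causal geodesic. For a $C^\infty$-generic metric, the causal geodesic can be taken without conjugate points.
\end{abstract}

\maketitle

\section{Introduction}
The theorem of Lyusternik and Fet does not extend to Lorentzian geometry. Answering Question 9.1.1 of \cite{BuM}, Allout, Belkacem and Zeghib \cite{ABZ} found Lorentzian metrics without closed geodesics on compact quotients of $\SOL$ and $\SL(2,\R)$. Their metrics are incomplete, which led to the question whether completeness forces closed geodesics \cite[Problem 1.2]{AC}. We show that total causal \emph{incompleteness} forces them.

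Manifolds are smooth and without boundary, geodesics are non-constant, and a geodesic is \textbf{\textit{closed}} if its velocity is periodic. We call a geodesic \textbf{\textit{bounded}} if it is complete and its velocity stays in a compact subset of $TM$. Our main result holds in every dimension, with no assumption on topology, causality or symmetry.

\begin{theorem}\label{main}
A compact Lorentz manifold whose causal geodesics are all incomplete has a closed spacelike geodesic. More precisely, every compact Lorentz manifold admits at least one of the following:
\begin{enumerate}
\item a closed spacelike geodesic;
\item a bounded lightlike geodesic;
\item a bounded timelike geodesic without conjugate points.
\end{enumerate}
\end{theorem}

In the $\SOL$ example of \cite{ABZ}, the only complete causal geodesics are the orbits of one lightlike vector field. Theorem \ref{main} shows that no example can dispense with complete causal geodesics altogether. It is sharp in the sense that this example is a limit of metrics whose causal geodesics are all incomplete (Subsection \ref{sol}).

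Earlier existence results rely on additional structure. Tipler \cite{Tip} obtains a closed timelike geodesic from a covering with a compact Cauchy surface, and Galloway \cite{Gal1} from a stable free timelike homotopy class; see \cite{San, CFH} for developments. Flores, Javaloyes and Piccione \cite{FJP} use a Killing field which is timelike somewhere. Masiello \cite{Mas} finds closed spacelike geodesics in stationary spacetimes, where the Killing field removes the negative directions of the energy. Surfaces are treated by Galloway \cite{Gal2} and Suhr \cite{Suh}, homogeneous manifolds in \cite{ABZ}, and locally symmetric ones by Allout \cite{All}.

If a small perturbation of the metric is allowed, lightlike geodesics with conjugate points are no obstruction either. The hypothesis below is the consequence that Hawking and Penrose \cite{HP} draw from their energy conditions, required here of bounded geodesics only.

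\begin{theorem}\label{generic}
Let $(M,g)$ be a compact Lorentz manifold in which every bounded causal geodesic has a pair of conjugate points, and let $h$ be a Riemannian metric on $M$. Then $g+\lambda h$ has a closed spacelike geodesic for almost every $\lambda$ near $0$.

Consequently, on any compact manifold, there is a $C^\infty$-open and dense set of Lorentzian metrics which have a closed spacelike geodesic or a bounded causal geodesic without conjugate points.
\end{theorem}

The method of Tipler and Galloway is to maximize the length of timelike curves, and it breaks down when these can be stretched indefinitely. Our proofs turn this breakdown into a source of spacelike geodesics.

Let $(M,g)$ be time-oriented. A \textbf{\textit{timelike path}} is a future-directed Lipschitz path $u$ with $g(u',u')\leq -c$ almost everywhere, for some $c>0$. We write $u\simeq v$ if, after bi-Lipschitz reparameterization, $u$ and $v$ are joined by a Lipschitz homotopy with fixed ends, through timelike paths with a common constant $c$. We say that $u$ is \textbf{\textit{absorbing}} if
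$$u\simeq \alpha*u*\beta,$$
where $\alpha$ and $\beta$ are timelike loops based at the initial and final points of $u$.

\begin{theorem}\label{absorbing}
Let $(M,g)$ be a compact time-oriented Lorentz manifold with an absorbing path, and let $h$ be a Riemannian metric on $M$. There are $\varepsilon,c_0,c_1>0$ such that, for almost every $\lambda\in(-\varepsilon,\varepsilon)$, the metric $g+\lambda h$ has a closed geodesic $\gamma:\R/\mathbb Z\to M$ with
$$c_0\leq (g+\lambda h)(\dot\gamma,\dot\gamma)\leq c_1.$$
\end{theorem}

The proof is a linking argument in the spirit of Benci and Rabinowitz \cite{BR}, carried out on broken geodesics and combined with Struwe's monotonicity trick \cite{Str}. Our contributions are the linking produced by an absorbing path, and the existence of such a path under the hypothesis of Theorem \ref{generic}.

We do not prove that a $C^\infty$-generic Lorentzian metric has a closed geodesic. Theorem \ref{generic} reduces that problem to metrics which carry a bounded causal geodesic without conjugate points.

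\subsubsection*{Organization of the paper} Theorem \ref{absorbing} is proved in Section \ref{linking}. Section \ref{lines} collects estimates on causal geodesics without conjugate points. In Section \ref{stretching} we construct absorbing paths and deduce Theorem \ref{generic}. Theorem \ref{main} is proved in Section \ref{limit}.

\subsubsection*{Conventions} Bounded geodesics, conjugate points and closed geodesics are compatible with finite covers, so we assume that $M$ is compact and time-oriented. The norm and distance of $h$ are denoted by $|\cdot|$ and $d$, and $g_\lambda=g+\lambda h$. We fix a future timelike vector field $X$ and put $\theta=-g(X,\cdot)$. This form is positive on non-zero future causal vectors, and its kernel is spacelike.

\section{The linking argument: proof of Theorem \ref{absorbing}}\label{linking}
In this section $c$ and $C$ are positive constants which may change from line to line. They do not depend on the parameters $\lambda,N,R,\eta$ below.

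\subsection{Closed polygons} Choose $\varepsilon,\rho>0$ small. For $|\lambda|\leq\varepsilon$, two points $x,y$ with $d(x,y)<\rho$ are joined by a short $g_\lambda$-geodesic $\gamma:[0,1]\to M$, which depends smoothly on $(x,y,\lambda)$. Put $\sigma_\lambda(x,y)=g_\lambda(\dot\gamma,\dot\gamma)$, and let $\xi(x,y)\in T_xM$ be the initial velocity of the short $h$-geodesic from $x$ to $y$. Then
\begin{equation}\label{world}
\sigma_\lambda=g_\lambda(\xi,\xi)+O(|\xi|^3),\qquad \partial_\lambda\sigma_\lambda=\int_0^1|\dot\gamma|^2\geq|\xi|^2.
\end{equation}
The second formula holds because $\gamma$ is a critical point of the energy with fixed ends. Since $\ker\theta$ is spacelike, we may shrink $\varepsilon$ and $\rho$ so that
\begin{equation}\label{lower}
\sigma_\lambda\geq c|\xi|^2-C\theta(\xi)^2.
\end{equation}

Let $P_N\subset M^N$ be the open set of closed polygons $x_0,x_1,\dots,x_N=x_0$ with $d(x_{i-1},x_i)<\rho$ for all $i$. Write $\xi_i=\xi(x_{i-1},x_i)$ and define on $P_N$
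$$E_\lambda=N\sum_{i=1}^N\sigma_\lambda(x_{i-1},x_i),\qquad K=N\sum_{i=1}^N|\xi_i|^2,\qquad \Theta=\bigl(N\theta(\xi_i)\bigr)_{1\leq i\leq N}\in\R^N.$$
By the first variation formula, a critical point of $E_\lambda$ with non-zero value is a closed $g_\lambda$-geodesic $\gamma:\R/\mathbb Z\to M$, and the value is $g_\lambda(\dot\gamma,\dot\gamma)$. By (\ref{world}),
\begin{equation}\label{monotone}
E_{\lambda'}-E_\lambda\geq(\lambda'-\lambda)K\quad\text{for }\lambda'\geq\lambda.
\end{equation}
We endow $\R^N$ with the inner product $\langle v,w\rangle=\frac1N\sum v_iw_i$, so that $\one=(1,\dots,1)$ is a unit vector.

\begin{lemma}\label{barrier}
For every small $\eta>0$ there is $c_0>0$, independent of $N$ and $\lambda$, such that $E_\lambda\geq c_0$ on $\Theta^{-1}(\eta\one)$.
\end{lemma}
\begin{proof}
Take a polygon with $\Theta=\eta\one$ and let $\Lambda=\sum|\xi_i|$. Then $\Lambda^2\leq K$ and $\eta=\sum\theta(\xi_i)$. If $\Lambda$ is below a fixed small constant, the polygon lies in a chart of a fixed finite atlas. There $\theta(\xi_i)=\theta_{x_0}(x_i-x_{i-1})+O(\Lambda|\xi_i|)$, and summing gives $\eta\leq C\Lambda^2$. Otherwise $\eta\leq C\Lambda\leq C\Lambda^2$. In both cases $K\geq c\eta$. By (\ref{lower}), $E_\lambda\geq cK-C\eta^2\geq c\eta-C\eta^2$.
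\end{proof}

\subsection{The cycle of an absorbing path} Let $U(a,s)$, with $(a,s)\in[0,1]^2$, be a timelike homotopy from $U(\cdot,0)=u$ to $U(\cdot,1)=\alpha*u*\beta$, where each factor occupies a third of $[0,1]$. Extend it to a Lipschitz map $f:\R\times[0,1]\to M$ by
$$f(a,s)=\alpha(a \bmod 1)\ \text{ for } a\leq0,\qquad f(a,s)=\beta(a\bmod 1)\ \text{ for }a\geq1.$$
The curves $f(\cdot,s)$ are uniformly timelike, and $f(a,s)$ does not depend on $s$ when $a\notin(0,1)$. Let $\psi:\R\to[-1,1]$ be equal to $-1$, to $2a-1$ and to $1$ on $(-\infty,0]$, $[0,1]$ and $[1,\infty)$ respectively. Then
\begin{equation}\label{glue}
f(a,1)=f(a+\psi(a),0)\quad\text{for all }a\in\R.
\end{equation}

For $R\geq1$, consider the $N$-dimensional disk
$$D=\{(r,w)\in\R\times\one^\perp:\ |r|\leq R+3,\ \|w\|\leq R\}.$$
Given $(r,w)\in D$, put $v=w-\psi(r)\one$. Define $a_0,\dots,a_N$ by $a_N=r$ and $a_i-a_{i-1}=v_i/N$, and set $x_i=f(a_i,i/N)$. Since $a_0=r+\psi(r)$, equation (\ref{glue}) gives $x_N=x_0$. We have
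$$\|v\|^2=\|w\|^2+\psi(r)^2,\qquad |a_i-r|\leq R+1,\qquad |a_i-a_{i-1}|\leq (R+1)/\sqrt N.$$
For fixed $R$ the edges therefore tend to zero uniformly as $N\to\infty$. For large $N$ we get a continuous map $\Phi_0:D\to P_N$.

\begin{lemma}\label{cycle}
There are $R,c_1>0$ such that the following holds for all small $\varepsilon,\eta>0$, all large $N$ and $|\lambda|\leq\varepsilon$.
\begin{enumerate}
\item $E_\lambda\circ\Phi_0\leq c_1$ on $D$, and $E_\lambda\circ\Phi_0<0$ on $\partial D$.
\item The image of every continuous $\Phi:D\to P_N$ which agrees with $\Phi_0$ on $\partial D$ meets $\Theta^{-1}(\eta\one)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $y_i=f(a_i,(i-1)/N)$. In $h$-normal coordinates at $x_{i-1}$ we have $\xi(x_{i-1},y_i)=(a_i-a_{i-1})\zeta_i$, where $\zeta_i$ is an average of $\partial_af$ along a short arc. (If $a_i=a_{i-1}$, take $\zeta_i=X$.) The future vectors $\zeta$ with $g(\zeta,\zeta)\leq-c$ form a convex set. Hence, for small $\varepsilon$ and large $N$,
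$$g_\lambda(\zeta_i,\zeta_i)\leq-c,\qquad \theta(\zeta_i)\geq c,\qquad|\zeta_i|\leq C.$$
Moreover $d(y_i,x_i)\leq C/N$, and $y_i=x_i$ if $a_i\notin(0,1)$. Thus
$$N\xi_i=v_i\zeta_i+e_i,\qquad |e_i|\leq C,\qquad e_i=0\ \text{ if }a_i\notin(0,1).$$
Put $e=\max_i|e_i|$. For large $N$ the cubic term in (\ref{world}) is absorbed, and we obtain
\begin{equation}\label{estimates}
E_\lambda\leq-c\|v\|^2+Ce^2,\qquad \langle\Theta-\eta\one,v\rangle\geq c\|v\|^2-(Ce+\eta)\|v\|.
\end{equation}
The first inequality gives the bound $c_1$. The boundary of $D$ has two parts.

$\bullet$ If $\|w\|=R$, then $\|v\|\geq R$, while $e$ is bounded independently of $R$.

$\bullet$ If $|r|=R+3$, then $|a_i|\geq2$ for all $i$, so that $e=0$, while $\|v\|\geq1$.

Fix $R$ large and take $\eta$ small. By (\ref{estimates}), $E_\lambda<0$ and $\langle\Theta-\eta\one,v\rangle>0$ on all of $\partial D$. The maps $\Theta\circ\Phi-\eta\one$ and $(r,w)\mapsto w-\psi(r)\one$ are therefore linearly homotopic without zeros on $\partial D$. The second has a single zero, $(1/2,0)$, which is non-degenerate. So both maps have degree $\pm1$, and the first has a zero.
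\end{proof}

\subsection{The minimax} Fix $R,\varepsilon,\eta,c_0,c_1$ as in Lemmas \ref{barrier} and \ref{cycle}. For large $N$ put
$$m_N(\lambda)=\inf_\Phi\,\max_D\,E_\lambda\circ\Phi,$$
where $\Phi:D\to P_N$ ranges over the continuous maps which agree with $\Phi_0$ on $\partial D$. The two lemmas give $c_0\leq m_N\leq c_1$, and $m_N$ is non-decreasing by (\ref{monotone}).

\begin{lemma}\label{struwe}
Let $A>0$ and let $N$ be large, with $N\rho^2>A+1$. If $m_N$ is differentiable at $\lambda$ and $m_N'(\lambda)<A$, then $m_N(\lambda)$ is a critical value of $E_\lambda$.
\end{lemma}
\begin{proof}
Write $m=m_N(\lambda)$. For small $\delta>0$ there is a competitor $\Phi_\delta$ with $E_{\lambda+\delta}\circ\Phi_\delta\leq m+A\delta$. By (\ref{monotone}), every point of $\Phi_\delta(D)$ where $E_\lambda\geq m-\delta$ satisfies
\begin{equation}\label{top}
K\leq A+1,\qquad E_\lambda\leq m+A\delta.
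\end{equation}
On $\{K\leq A+1\}$ we have $|\xi_i|^2\leq(A+1)/N<\rho^2$, so this set is compact in $P_N$.

Suppose that $Z=\{K\leq A+1,\ E_\lambda=m\}$ contains no critical point of $E_\lambda$. Multiply $-\nabla E_\lambda$ by a non-negative cut-off function, equal to $1$ near $Z$ and compactly supported in $\{E_\lambda>0\}$. The time-one map $\Psi$ of this field fixes $\Phi_0(\partial D)$ and does not increase $E_\lambda$. It maps a neighbourhood $W$ of $Z$ into $\{E_\lambda<m\}$. For small $\delta$, compactness and (\ref{top}) show that $W$ contains all points of $\Phi_\delta(D)$ where $E_\lambda\geq m-\delta$. Then $\Psi\circ\Phi_\delta$ is a competitor on which $E_\lambda<m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{absorbing}]
Let $S$ be the set of $\lambda\in(-\varepsilon,\varepsilon)$ for which the conclusion fails. Given $A>0$, choose $N$ as in Lemma \ref{struwe}. At each point of $S$, either $m_N$ is not differentiable or $m_N'\geq A$. Since $m_N$ is monotone with values in $[0,c_1]$, the outer measure of $S$ is at most $c_1/A$. As $c_1$ does not depend on $N$, letting $A\to\infty$ finishes the proof.
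\end{proof}

\section{Causal geodesics without conjugate points}\label{lines}
For short, a \textbf{\textit{bounded line}} is a bounded causal geodesic without conjugate points.

Recall that a causal geodesic $\gamma$, defined on an open interval, has a pair of conjugate points if and only if the index form
$$\int g(\nabla_{\dot\gamma}V,\nabla_{\dot\gamma}V)-g(R(V,\dot\gamma)\dot\gamma,V)$$
is negative on some compactly supported field $V$ orthogonal to $\dot\gamma$ \cite[Chapter 10]{BEE}. Such a field can be transferred to any nearby causal geodesic of a nearby metric, and made orthogonal to it by adding a small multiple of $X$. Therefore \emph{a limit of causal geodesics without conjugate points has no conjugate points}. This includes the case where timelike geodesics converge to a lightlike one.

\begin{lemma}\label{open}
The Lorentzian metrics without bounded lines form a $C^\infty$-open set.
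\end{lemma}
\begin{proof}
Let $\gamma_k$ be bounded lines of metrics converging to $g$. After an affine change of parameter, $|\dot\gamma_k(0)|=1$ and $|\dot\gamma_k|\leq2$ on $\R$. A subsequence converges to a bounded line of $g$.
\end{proof}

\emph{In the rest of this section $g$ has no bounded line.} A future causal curve $\sigma$ is \emph{normalized} if $\theta(\sigma')=1$. If $\sigma:J\to M$ is a geodesic up to parameterization, its affine velocity is $p\,\sigma'$ for a positive function $p$ on $J$. The affine parameter is then $\int dt/p$. Moreover $(\log p)'=(\nabla_{\sigma'}\theta)(\sigma')$ is bounded independently of $\sigma$.

The next argument is modelled on Ma\~n\'e's treatment of quasi-Anosov systems \cite{Man}.

\begin{lemma}\label{growth}
There are $c,\kappa>0$ with the following property. Let $J$ be an open interval and $\sigma:J\to M$ a normalized causal geodesic without conjugate points. Then each $t\in J$ satisfies at least one of
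\begin{align*}
(R_t)&\qquad p(s_2)\geq c\,e^{\kappa(s_2-s_1)}p(s_1)\quad\text{for all }t\leq s_1\leq s_2\text{ in }J,\\
(L_t)&\qquad p(s_2)\geq c\,e^{\kappa(s_1-s_2)}p(s_1)\quad\text{for all }s_2\leq s_1\leq t\text{ in }J.
\end{align*}
\end{lemma}
\begin{proof}
We claim that there is $T>0$, independent of $\sigma$, such that $p\geq2p(t)$ somewhere on $[t-T,t+T]$ whenever this interval lies in $J$. Otherwise, after translating and rescaling, we find geodesics $\sigma_k$ with $p_k(0)=1$ and $p_k\leq2$ on $[-k,k]$. Their affine parameters cover $[-k/2,k/2]$, and a subsequence converges to a bounded line. This proves the claim.

Starting from $t_0=t$, choose $t_{j+1}$ with $|t_{j+1}-t_j|\leq T$ and $p(t_{j+1})\geq2p(t_j)$ as long as $[t_j-T,t_j+T]\subset J$. Either the sequence stops within $T$ of an end of $J$, or $p(t_j)\to\infty$ and it tends to an infinite end. Suppose that this is the right end.

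For $s\geq t$ in $J$, let $j(s)$ be the first index with $t_j\geq s-T$. Then $t_{j(s)}\in[s-T,s]$, so $p(s)$ and $p(t_{j(s)})$ differ by a bounded factor. For $s_1\leq s_2$ we have $j(s_2)\geq j(s_1)$ and $j(s_2)-j(s_1)\geq(s_2-s_1)/T-1$. This gives $(R_t)$ with $\kappa=(\log2)/T$. The left end gives $(L_t)$ in the same way.
\end{proof}

\begin{corollary}\label{length}
There is $L>0$ such that every timelike geodesic without conjugate points has length at most $L$.
\end{corollary}
\begin{proof}
Take proper time as affine parameter. Then $p\geq p_0>0$ with $p_0$ independent of the geodesic, and the length is $\int_Jdt/p$. Under $(R_t)$, the part of this integral to the right of $t$ is at most $1/(c\kappa p_0)$. Under $(L_t)$, the same holds to the left of $t$. Splitting $J$ at the infimum of the points which satisfy $(R_t)$ gives $L=2/(c\kappa p_0)$.
\end{proof}

\begin{corollary}\label{push}
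Let $\sigma:\R\to M$ be a normalized lightlike geodesic without conjugate points. On one of the two half-lines there are future timelike curves $\sigma_r$ of infinite length, for small $r>0$, such that $\sigma_r\to\sigma$ and $\theta(\sigma_r')\to1$ uniformly as $r\to0$.
\end{corollary}
\begin{proof}
We work on $[0,\infty)$ if $(R_0)$ holds, and on $(-\infty,0]$ otherwise. There $F(s)=\int_0^sp$ satisfies $|F|\leq p/(c\kappa)$. Hence $F/p$ and its derivative are bounded, and so are the field
$$V=-\frac{F}{p}\,\frac{X}{g(X,\sigma')}$$
and its covariant derivative. The field $p\sigma'$ is parallel and $g(V,p\sigma')=-F$. Differentiating gives $g(\nabla_{\sigma'}V,\sigma')=-1$. Thus $\sigma_r=\exp_\sigma(rV)$ satisfies $g(\sigma_r',\sigma_r')=-2r+O(r^2)$, uniformly on the half-line.
\end{proof}

\section{Stretching causal curves: proof of Theorem \ref{generic}}\label{stretching}
The main step is the following.

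\begin{proposition}\label{exist}
A compact time-oriented Lorentz manifold $(M,g)$ without bounded lines has an absorbing path.
\end{proposition}

By Lemma \ref{open}, we can fix a small $\lambda>0$ such that $\bar g=g_\lambda$ has no bounded line. Every non-zero $\bar g$-causal vector is $g$-timelike. In Subsections \ref{close} and \ref{repro}, \emph{the relation $\simeq$ refers to $g$, whereas causal curves, geodesics and lengths refer to $\bar g$}. We apply Section \ref{lines} to $\bar g$ with the same form $\theta$; only its positivity on future causal vectors was used there. Let $L$ be the constant of Corollary \ref{length}.

Causal curves are Lipschitz and future-directed. The \emph{duration} of a causal path is the integral of $\theta$ along it. Normalized causal paths are said to \emph{converge} if their durations converge and they converge uniformly after linear reparameterization. We use the following standard facts, for which see \cite{Min} and \cite[Chapters 10 and 14]{ON}.
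\begin{itemize}
\item[$\circ$] Normalized causal paths with duration in a given compact subset of $(0,\infty)$ form a compact set, on which length is upper semi-continuous.
\item[$\circ$] A causal path of positive length which maximizes length among nearby causal paths with the same ends is a timelike geodesic. Its interior contains no pair of conjugate points.
\item[$\circ$] A causal path which is not a lightlike geodesic, or is one with a pair of interior conjugate points, is a limit of piecewise smooth $\bar g$-timelike paths with the same ends.
\end{itemize}

\subsection{Nearby curves}\label{close} For two paths, write $A\rightsquigarrow B$ if $A\simeq A'$ for some $A'$ which contains $B$ as a subpath. This relation is transitive.

\begin{lemma}\label{near}
There is $\delta>0$ with the following property. Let $\gamma_0,\gamma_1:[a,b]\to M$ be causal, with $\theta(\gamma_i')\in[\frac12,2]$ and $d(\gamma_0,\gamma_1)<\delta$ on $[a,b]$.
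\begin{enumerate}
\item If the two paths have the same ends, then $\gamma_0\simeq\gamma_1$.
\item If $b-a>2$, then $\gamma_0\rightsquigarrow\gamma_1|_{[a+1,b-1]}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case let $\chi=1$. In the second let $\chi(t)=\min(1,t-a,b-t)$. Consider the Lipschitz homotopy with fixed ends
$$U(t,s)=\exp^h_{\gamma_0(t)}\bigl(s\chi(t)\,\xi(\gamma_0(t),\gamma_1(t))\bigr).$$
In a chart, $\partial_tU=(1-s\chi)\gamma_0'+s\chi\gamma_1'+O(\delta)$. So $\partial_tU$ lies within $O(\delta)$ of the set of future $\bar g$-causal vectors with $\theta\in[\frac12,2]$, because this set is fibrewise convex. The set is also compact and consists of $g$-timelike vectors. For small $\delta$ the homotopy is therefore uniformly $g$-timelike.
\end{proof}

\subsection{Construction of an absorbing path}\label{repro}
\begin{lemma}\label{long}
If a causal path $A$ has length greater than $L$, then $A\simeq B$ for causal paths $B$ of arbitrarily large duration.
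\end{lemma}
\begin{proof}
Suppose that the causal paths $B\simeq A$ have bounded duration. Take a sequence of them whose lengths tend to the supremum. Their durations are bounded away from zero, so a subsequence converges to a causal path $B_\infty$. By Lemma \ref{near}(1), $B_\infty$ and all nearby causal paths with the same ends are $\simeq A$. By upper semi-continuity, $B_\infty$ maximizes length among them. It is thus a timelike geodesic of length greater than $L$ without interior conjugate points, which contradicts Corollary \ref{length}.
\end{proof}

The long paths produced by Lemma \ref{long} may be almost lightlike. The next lemma allows us to stretch them again.

\begin{lemma}\label{again}
Every normalized causal curve $\gamma:\R\to M$ has a compact piece $A$ such that $A\rightsquigarrow B$ for some causal path $B$ of length greater than $L$.
\end{lemma}
\begin{proof}
Choose $t_k\to\infty$ such that the curves $\gamma_k=\gamma(t_k+\cdot)$ converge locally uniformly to a normalized causal curve $\sigma$.

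$\bullet$ \textit{Suppose that $\sigma$ is a lightlike geodesic without conjugate points.} By Corollary \ref{push}, there is a $\bar g$-timelike path $\sigma_r:[a,b]\to M$ which is $\delta/2$-close to $\sigma$, has $\theta(\sigma_r')\in[\frac12,2]$, and has length greater than $L$ on $[a+1,b-1]$. For large $k$, Lemma \ref{near}(2) gives $\gamma_k|_{[a,b]}\rightsquigarrow\sigma_r|_{[a+1,b-1]}$.

$\bullet$ \textit{Suppose that it is not.} Then some piece $\sigma|_{[a,b]}$ is $\delta/2$-close to a piecewise smooth $\bar g$-timelike path $w$ with the same ends and with $\theta(w')$ close to $1$. Let $\ell>0$ be the length of $w$. For large $k$, a small perturbation of $w$ gives a $\bar g$-timelike path $w_k$ from $\gamma_k(a)$ to $\gamma_k(b)$, of length at least $\ell/2$. By Lemma \ref{near}(1), $w_k\simeq\gamma_k|_{[a,b]}$. Make this replacement on more than $2L/\ell$ disjoint intervals $[t_k+a,t_k+b]$. This turns a compact piece of $\gamma$ into a causal path of length greater than $L$.
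\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
Call a causal path $A$ \emph{stretchable} if $A\rightsquigarrow B$ for causal paths $B$ of arbitrarily large duration. By Lemmas \ref{long} and \ref{again}, each normalized causal curve $\gamma:\R\to M$ has a stretchable piece $\gamma|_{[-m,m]}$. By Lemma \ref{near}(2), every normalized causal curve which is $\delta$-close to $\gamma$ on $[-m-1,m+1]$ is stretchable on that interval.

The normalized causal curves $\R\to M$ form a compact space, and every normalized causal path extends to such a curve. Hence there is $S>0$ such that \emph{every causal path of duration $2S$ is stretchable}.

Choose normalized causal paths $A_1,\dots,A_q:[-S-1,S+1]\to M$ such that every normalized causal path on this interval is $\delta$-close to one of them. Put $u_i=A_i|_{[-S,S]}$. As $u_i$ is stretchable, $u_i\rightsquigarrow B$ for a normalized causal path $B:[-S-2,S+2]\to M$. On $[-S-1,S+1]$, the path $B$ is $\delta$-close to some $A_{j(i)}$. Lemma \ref{near}(2) then gives
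$$u_i\simeq\alpha_i*u_{j(i)}*\beta_i,$$
where $\alpha_i$ and $\beta_i$ are non-trivial $g$-timelike paths.

The map $j$ of the finite set $\{1,\dots,q\}$ has a periodic point $i$. Substituting these relations along its cycle gives $u_i\simeq\alpha*u_i*\beta$. Since the homotopy fixes the ends, $\alpha$ and $\beta$ are loops.
\end{proof}

\subsection{Genericity} The first assertion of Theorem \ref{generic} follows from Proposition \ref{exist} and Theorem \ref{absorbing}. For the second we need a simple case of the bumpy metric theorem (compare \cite{BJP}).

\begin{lemma}\label{persist}
A Lorentzian metric $g$ with a closed spacelike geodesic lies in the closure of the $C^\infty$-interior of the set of such metrics.
\end{lemma}
\begin{proof}
Let $\gamma$ be the geodesic, traversed once. It has finitely many self-intersections. So there is a smooth function $\varphi\geq0$ on $M$, vanishing on $\gamma$, whose Hessian is positive definite on $\dot\gamma^\perp$ along some open arc. The curve $\gamma$ is a geodesic of $(1+s\varphi)g$. Its Jacobi operator on normal fields is $\mathcal J+sB$, where $\mathcal J$ is real and $g$-symmetric and $g(B\cdot,\cdot)$ is a non-zero constant multiple of $\operatorname{Hess}\varphi$.

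The monodromy $\Pi_s$ of the equation $(\mathcal J+sB)V=0$ is an entire function of $s\in\mathbb C$. Let $V$ be a periodic complex solution for $s=\sqrt{-1}$. Pairing the equation with $\overline V$, integrating and taking imaginary parts gives $\int\operatorname{Hess}\varphi(V,\overline V)=0$. So $V$ vanishes on an arc, hence everywhere. Therefore $\det(\Pi_s-\mathrm{Id})$ is not identically zero, and it does not vanish for small real $s\neq0$. For such $s$ the closed orbit $\dot\gamma$ is non-degenerate in its energy level, and it persists by the implicit function theorem.
\end{proof}

Let $\mathcal H$ be the open set of metrics without bounded lines. By the first assertion of Theorem \ref{generic} and Lemma \ref{persist}, an open dense subset of $\mathcal H$ consists of metrics with a closed spacelike geodesic. Its union with the interior of the complement of $\mathcal H$ is the required open dense set. This proves Theorem \ref{generic}.

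\section{Passing to the limit: proof of Theorem \ref{main}}\label{limit}
\subsection{Compactness} It remains to remove the perturbation.

\begin{proposition}\label{compact}
If $(M,g)$ has an absorbing path and no bounded lightlike geodesic, then it has a closed spacelike geodesic.
\end{proposition}
\begin{proof}
Theorem \ref{absorbing} gives $\lambda_k\to0$ and closed $g_{\lambda_k}$-geodesics $\gamma_k:\R/\mathbb Z\to M$ with
$$c_0\leq g_{\lambda_k}(\dot\gamma_k,\dot\gamma_k)\leq c_1.$$
We may assume that $\mu_k=\max|\dot\gamma_k|$ is attained at $0$.

Suppose that $\mu_k\to\infty$ along a subsequence. The geodesics $t\mapsto\gamma_k(t/\mu_k)$ are defined on $\R$. Their speed is at most $1$, with equality at $0$, and their energy is at most $c_1/\mu_k^2$. A subsequence then converges to a bounded lightlike geodesic of $g$, which is excluded.

So $\mu_k$ is bounded, and a subsequence of $\gamma_k$ converges to a closed $g$-geodesic $\gamma$ with $g(\dot\gamma,\dot\gamma)\geq c_0$.
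\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If neither (2) nor (3) holds, then $g$ has no bounded line. Propositions \ref{exist} and \ref{compact} give (1).
\end{proof}

\begin{corollary}
If all causal geodesics of a compact Lorentz manifold $(M,g)$ are incomplete, then every metric conformal to $g$ has a closed spacelike geodesic.
\end{corollary}
\begin{proof}
Both hypotheses of Proposition \ref{compact} hold for $g$, and they are conformally invariant. Indeed, a conformal change preserves timelike paths and homotopies. It also preserves lightlike geodesics, multiplying their velocities by a factor bounded above and below.
\end{proof}

\subsection{The $\SOL$ example}\label{sol} Let $e_1,e_2,e_3$ be a basis of the Lie algebra of $\SOL$ with $[e_3,e_1]=e_1$, $[e_3,e_2]=-e_2$ and $[e_1,e_2]=0$. For $\tau\geq0$, endow a compact quotient $\Gamma\backslash\SOL$ with the Lorentzian metric induced by
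$$q_\tau(v,v)=2xz+y^2-\tau x^2,\qquad v=xe_1+ye_2+ze_3.$$
With $m=z-\tau x$, the Euler--Arnold equation $\frac{d}{dt}q_\tau(v,\cdot)=q_\tau(v,[v,\cdot])$ reads
$$\dot m=zm,\qquad\dot y=-zy,\qquad\dot x=y^2-xm=\tfrac12\bigl(\tau x^2+3y^2-q_\tau(v,v)\bigr).$$

$\bullet$ \textit{Case $\tau>0$:} a causal solution satisfies $\dot x\geq\tau x^2/2$. If it is complete, then $x\equiv0$. It follows that $y\equiv0$ and $\dot z=z^2$, so that $z\equiv0$. All causal geodesics are thus incomplete, and every metric conformal to $q_\tau$ has a closed spacelike geodesic.

$\bullet$ \textit{Case $\tau=0$:} this is the metric of \cite{ABZ}, which has no closed geodesic. Here $\dot z=z^2$, so a complete causal solution has $z=y=0$. The complete causal geodesics are exactly the orbits of $e_1$, which are lightlike and bounded.

In particular, alternative (2) cannot be removed from Theorem \ref{main}.

\end{document}
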